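\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Weight and Line Shape of Shadow Bands in Saturated Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal fluctuations in a band ferromagnet are expected to move a fraction $(1-m)/2$ of each quasiparticle peak into the opposite spin channel, where $m$ is the reduced magnetization. We prove this law for saturated ferromagnets without expanding in the interaction, the inverse spin, or $1-m$. Its error is bounded by the local density of singlet pairs and of holes in the Fermi sea. We show that this density is $O(T^{1+d/2})$, up to logarithms, for a family of insulators and a family of metals in any dimension $d$. The transferred weight does not form a sharp peak. For a three-dimensional narrow-band ferromagnet we prove that its low-temperature profile is $-\ln(1-e^{-x^2})$, with a width equal to the band velocity times the thermal magnon wavevector.
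\end{abstract}

\maketitle

Spin-resolved photoemission and tunneling measure how the electrons of a band ferromagnet respond to thermal disorder of the moment which they themselves carry. In the local band picture \cite{kmp} the bands follow the slowly varying moment direction, so that the two spin channels mix. MacDonald, Jungwirth, and Kasner \cite{mjk} argued that a fraction $(1-m)/2$ of each quasiparticle peak reappears in the opposite channel as a sharp shadow peak, and that the tunneling polarization is multiplied by $m$. Their derivation keeps the one-magnon self-energy, sets the magnon wavevector to zero, and requires $1-m\ll1$. Related formulas were known for magnetic semiconductors and half metals \cite{eh,rmp}, and the law is commonly used to fit junction data \cite{shang}. The self-energy has also been evaluated with its wavevector dependence, for models \cite{ikl} and from first principles \cite{mbf}. These calculations expand in the coupling or the inverse spin, or sum selected diagrams. Neither procedure is controlled for strongly interacting spin-$1/2$ electrons, and the rigorous low-temperature theory \cite{cgs,bloch} concerns static quantities. Here we prove the shadow-band law, with an error bound, for ferromagnets whose ground state is fully polarized. We find that a small loss of moment is not needed: the law holds for $m$ anywhere between $0$ and $1$. We also determine the exact shape of the shadow peak in a strongly interacting case.

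We consider a $d$-dimensional lattice with finitely many orbitals $i$ per cell, at positions $x_i$, and set $\hbar=k_B=1$. The Hamiltonian is $H=H_0+hN_\downarrow$, with $h\ge0$ and
\begin{equation}
H_0=\sum_{ij\sigma}K_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_{ij}V_{ij}b^\dagger_{ij}b_{ij},
\qquad
b_{ij}=\frac{c_{i\uparrow}c_{j\downarrow}-c_{i\downarrow}c_{j\uparrow}}{\sqrt2}.
\label{ham}
\end{equation}
Both $K$, which includes the chemical potential, and $V$ are translation invariant and of finite range. The operator $b_{ij}$ removes a singlet pair. Since $b^\dagger_{ii}b_{ii}=2n_{i\uparrow}n_{i\downarrow}$ and $b^\dagger_{ij}b_{ij}=n_in_j/4-\vec s_i\cdot\vec s_j$ for $i\neq j$, the interaction comprises Hubbard, Hund, and direct exchange terms. We allow $V_{ii}=\infty$, and also immobile singly occupied orbitals (core spins). Fully polarized electrons do not feel $V$, so the majority bands $E_n(\vec k)$ are the eigenvalues of $K$.

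Averages are taken in a thermodynamic limit of periodic Gibbs states. We write $\|X\|_T=\langle X^\dagger X\rangle^{1/2}$, and $\|X\|$ for the operator norm. Operators evolve with $H_0$, which removes the trivial Zeeman shift. For a finitely supported wave packet $\phi$ on the mobile orbitals, let $a_\sigma[\phi]=\sum_i\phi_i^*c_{i\sigma}$. The removal spectral function, and its weight in a real energy window $F$, are defined by
\begin{equation}
\langle a_\sigma^\dagger a_\sigma(t)\rangle=\int dE\,e^{-iEt}A_\sigma(\phi,E),
\qquad
I_\sigma=\int dE\,F(E)^2A_\sigma(\phi,E).
\end{equation}
In the polarized Fermi sea $I_\downarrow=0$, and $I_\uparrow$ equals $I^0=\|\theta(-K)F(K)\phi\|^2$. A particle-hole transformation converts what follows into statements about addition spectra when the majority band is full.

The small parameter of the theory is a local defect density $\varepsilon$. Call a normalized packet $\psi$ \emph{deep} if it is proportional to $F(K)\phi$ with $F$ smooth and compactly supported in $E<0$. Let $N_\psi$ be its occupation, summed over spin. We choose $\varepsilon\ge T^{1+d/2}$ such that
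\begin{equation}
\|b_{ij}\|_T^2\le\varepsilon\,(1+|x_i-x_j|)^2,
\qquad
\langle N_\psi\rangle\ge1-C_\psi\,\varepsilon
\label{hyp}
\end{equation}
for all $i,j$ and all deep $\psi$. Here and below, constants may depend on the model, the packets, and $F$, but not on $T$ or $h$. Both conditions are invariant under spin rotations, so neither restricts the magnetization. Let $w$ be the minority occupation of one fixed deep packet or core spin, and put $m=1-2w$.

Our first result has three parts. \emph{(i) For smooth $F$ with compact support in $E<0$,}
\begin{equation}
\big|\sqrt{I_\downarrow}-\sqrt{wI^0}\,\big|\le C\sqrt\varepsilon,
\qquad
|I_\uparrow+I_\downarrow-I^0|\le C\varepsilon ,
\label{weights}
\end{equation}
\emph{and therefore}
\begin{equation}
I_\sigma=\frac{1+\sigma m}{2}\,I^0+O(\sqrt{w\varepsilon}+\varepsilon).
\label{law}
\end{equation}
\emph{(ii) The weight of each Bloch state stays near its majority-band energy:}
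\begin{equation}
\sum_n\int\frac{d^dk}{(2\pi)^d}\int dE\,[E-E_n(\vec k)]^2A_\sigma(n\vec k,E)\le C\varepsilon .
\label{width}
\end{equation}
\emph{(iii) Suppose that $\varepsilon/w\to0$ as $T\to0$ and that no flat band lies at $E=0$. Then $I_\downarrow/w\to I^0$ for every bounded continuous $F$, including windows which contain the Fermi edge. The minority fraction of all electrons is $w[1+o(1)]$, so $m$ is the reduced magnetization.}

Our second result is that \emph{Eq.~(\ref{hyp}) holds for $T<1/2$ and all $h\ge0$, with}
\begin{equation}
\varepsilon=C\,[T\ln(1/T)]^{1+d/2},
\label{eps}
\end{equation}
\emph{in the following two families of models on the hypercubic lattice.}

(A) There is one orbital per cell, with nearest-neighbor hopping $t_0$, on-site repulsion $U$, and nearest-neighbor ferromagnetic exchange $J$. The energies $J$, $\mu$, and $U-\mu$ exceed a fixed multiple of $|t_0|$. The majority band is then full, and the ground state is known to be saturated \cite{ksv}.

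(B) Each cell holds a core spin and a mobile orbital with $U=\infty$. Electrons hop between nearest neighbors along one lattice direction, at any filling. An arbitrary ferromagnetic exchange $J>0$ couples each electron to its core spin, and couples neighboring core spins in all $d$ directions. These models are metals.

We show below that $w\ge cT^{d/2}$ whenever $h\le T$ and $\varepsilon=o(T^{d/2})$. In both families the \emph{relative} error of the shadow weight is thus $O(T^{1/2})$, up to logarithms. This includes chains and films, where $m$ falls to zero with the field \cite{mw} and the expansion of Ref.~\cite{mjk} is unavailable.

For other half metals Eq.~(\ref{hyp}) follows from a stability assumption, which we do not prove. Suppose that the polarized Fermi sea remains a ground state when we subtract from $H_0$ a small multiple of $1-N_\psi$, or a uniformly small multiple of $b^\dagger_{ij}b_{ij}/(1+|x_i-x_j|)^2$, summed over translations. Then $\varepsilon$ is bounded by a multiple of the thermal energy per cell. For a Fermi liquid this is $O(T^2)$, which still gives $\varepsilon/w\to0$ in $d\le3$.

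Equation~(\ref{law}) carries over to tunneling at finite bias. Let a finite spin-independent contact, with tunneling matrix $\hat t$, couple the ferromagnet weakly to a cold electrode with energy-independent spectral matrices $\rho_\sigma$. When electrons leave the ferromagnet, the conductance averaged over bias with weight $F^2$ is proportional to $\sum_\sigma\int dE\,F^2\,{\rm tr}[\hat t\rho_\sigma\hat t^\dagger A_\sigma]$. Diagonalizing $\hat t\rho_\sigma\hat t^\dagger$ reduces this to a sum of weights $I_\sigma$. The parallel and antiparallel conductances therefore obey
\begin{equation}
G_{P,A}=\frac{1+m}{2}\,G^0_{P,A}+\frac{1-m}{2}\,G^0_{A,P}+O(\sqrt{w\varepsilon}+\varepsilon),
\end{equation}
whether or not the tunneling amplitudes factorize.

Our third result resolves the shadow peak. Take one orbital per site of the simple cubic lattice, $U=\infty$, and exactly one electron per site. Allow any finite-range hopping and any nearest-neighbor exchange $J>0$. The thermal state is that of the spin-$1/2$ Heisenberg ferromagnet, with stiffness $D=J/2$. We let $h\to0^+$ after the thermodynamic limit. The total weight of $A_\downarrow(\vec k,E)$ is $w=\langle n_{x\downarrow}\rangle$ for every $\vec k$. \emph{If $\vec v=\nabla E(\vec k)\neq0$ and $\Gamma=|\vec v|\sqrt{T/D}$, then as $T\to0$}
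\begin{equation}
\frac{\Gamma}{w}\,A_\downarrow\big(\vec k,E(\vec k)+\Gamma x\big)\ \longrightarrow\
\frac{-\ln(1-e^{-x^2})}{\sqrt\pi\,\zeta(3/2)}
\label{shape}
\end{equation}
\emph{in the sense of weak convergence of probability distributions.}

This profile has a simple origin. Removing a minority electron amounts to creating a majority hole and absorbing a thermal magnon, whose wavevector $\vec q$ shifts the hole energy by $\vec v\cdot\vec q$. Equation~(\ref{shape}) is the Bose distribution projected on $\vec v$, as in the impulse approximation for neutron scattering \cite{hp}. One-magnon formulas \cite{mjk,ikl} lead to the same profile if $\vec q$ is retained. What we prove is that it is exact at spin $1/2$ and infinite repulsion, where those formulas have no small coupling. It also shows that the shadow width $O(\sqrt{\varepsilon/w})$ implied by Eq.~(\ref{width}) has the right order.

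We begin the proofs with an inequality which holds in any state. Let $a_\sigma$ and $a'_\sigma$ belong to two normalized packets, with overlap $s=\{a_\sigma,a'^\dagger_\sigma\}$ and total occupations $N$ and $N'$. Their singlet operator is $b=(a_\uparrow a'_\downarrow+a'_\uparrow a_\downarrow)/\sqrt2$. Put $\alpha=\|a_\downarrow\|_T$ and $\alpha'=\|a'_\downarrow\|_T$. Commuting $N'$ to the right in $a_\downarrow^\dagger N'a_\downarrow$ gives
\begin{equation}
\|a'_\uparrow a_\downarrow\|_T^2+\|a'_\downarrow a_\downarrow\|_T^2
=\langle a^\dagger_\downarrow a_\downarrow N'\rangle-s\langle a_\downarrow^\dagger a'_\downarrow\rangle .
\label{ident}
\end{equation}
Subtract the same identity with the packets interchanged, and take the real part. The second terms on each side cancel. The remaining difference on the left is at most $\sqrt2\|b\|_T(\alpha+\alpha')$ in magnitude. On the right, $|\langle a^\dagger_\downarrow a_\downarrow N'\rangle-\alpha^2|\le\alpha\|N'-1\|_T$, and similarly for the interchanged term. Hence
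\begin{equation}
|\alpha-\alpha'|\le\sqrt2\|b\|_T+\|N-1\|_T+\|N'-1\|_T .
\label{two}
\end{equation}
Thus two filled orbitals which rarely form a singlet have the same polarization. Equation~(\ref{ident}) alone gives $\alpha^2-\alpha\|N'-1\|_T-\alpha\alpha'\le(\alpha'+\sqrt2\|b\|_T)^2+\alpha'^2$. Whatever the filling of the first packet, therefore,
\begin{equation}
\alpha\le3\alpha'+\sqrt2\|b\|_T+\|N'-1\|_T .
\label{one}
\end{equation}

For smooth $F$ the packet $F(K)\phi$ decays faster than any power of distance. Expanding $b$ in the $b_{ij}$ then gives $\|b\|_T=O(\sqrt\varepsilon)$ for any two such packets. Moreover $(N-1)^2=1-N+2n_\uparrow n_\downarrow$, and $2n_\uparrow n_\downarrow$ is $b^\dagger b$ for a packet paired with itself. For a deep packet Eq.~(\ref{hyp}) thus yields $|\langle N\rangle-1|\le\|N-1\|_T^2=O(\varepsilon)$. By Eq.~(\ref{two}), every deep packet or core spin has $\|a_\downarrow\|_T=\sqrt w+O(\sqrt\varepsilon)$.

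The dynamics enters through the exact equation of motion
\begin{equation}
[c_{i\sigma},H_0]=\sum_jK_{ij}c_{j\sigma}+R_{i\sigma},
\qquad
R_{i\sigma}=\sigma\sum_{jl}v_{ijl}\,c^\dagger_{l,-\sigma}b_{ij},
\label{eom}
\end{equation}
where the $v_{ijl}$ are bounded and of finite range. For finite $V$ this follows from $[c,b]=0$. If $V_{ii}=\infty$, the forbidden hops onto orbital $i$ are $-\sqrt2\sum_{j\ne i}K_{ij}c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}b_{ij}$. Omitting them contributes $\sqrt2\sigma\sum_{j\ne i}K_{ij}c^\dagger_{i,-\sigma}b_{ij}$ to $R_{i\sigma}$, which has the same form. Because $b_{ij}$ stands on the right, $\|R_{i\sigma}\|_T=O(\sqrt\varepsilon)$. By Parseval's theorem the left side of Eq.~(\ref{width}) is the sum of $\|R_{i\sigma}\|_T^2$ over one cell. This proves part (ii).

With $\phi_t=e^{iKt}\phi$ and $R_\sigma[\phi]=\sum_i\phi_i^*R_{i\sigma}$, Eq.~(\ref{eom}) integrates to
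\begin{equation}
a_\sigma[\phi](t)=a_\sigma[\phi_t]-i\int_0^tdt'\,R_\sigma[\phi_{t-t'}](t').
\label{duhamel}
\end{equation}
Write $F(E)=\int dt\,\hat F(t)e^{-iEt}$, and integrate Eq.~(\ref{duhamel}) against $\hat F$. The norm $\|\cdot\|_T$ is invariant under time evolution, the spatial moments of $\phi_t$ grow only polynomially, and $\hat F$ decays faster than any power. Therefore
\begin{equation}
I_\sigma=\|a_\sigma[\psi]+r_\sigma\|_T^2,\qquad \psi=F(K)\phi,\qquad \|r_\sigma\|_T=O(\sqrt\varepsilon).
\label{filter}
\end{equation}
When $F$ is supported in $E<0$, $\psi$ is a multiple of a deep packet and $\|\psi\|^2=I^0$. The first inequality in Eq.~(\ref{weights}) follows.

For the second we need the cross term in Eq.~(\ref{filter}), which is a superposition of terms $\sum_\sigma\langle a^\dagger_\sigma[\psi]R_{i\sigma}(t)\rangle$. Shift the time argument onto $a_\sigma^\dagger$ and use Eq.~(\ref{duhamel}) again. Up to $O(\varepsilon)$ times a polynomial in $t$, the term becomes $\sum_\sigma\langle a^\dagger_\sigma[\psi_{-t}]R_{i\sigma}\rangle$. Since $\sum_\sigma\sigma a_\sigma^\dagger c^\dagger_{l,-\sigma}$ creates a singlet, this has the form $\langle b^\dagger b\rangle$ and obeys the same bound. Hence $I_\uparrow+I_\downarrow=\sum_\sigma\|a_\sigma[\psi]\|_T^2+O(\varepsilon)=I^0+O(\varepsilon)$, which completes part (i).

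For part (iii), use smooth functions of $K$ to split $\phi=\psi_<+\psi_0+\psi_>$ into pieces with energies below $-\gamma$, within $2\gamma$ of zero, and above $\gamma$. Detailed balance bounds the removal weight above $\gamma$ by $e^{-\gamma/T}\|\phi\|^2$. Equation~(\ref{filter}) then gives $\|a_\sigma[\psi_>]\|_T=O(\sqrt\varepsilon)$. Equations~(\ref{two}) and (\ref{one}) treat the other two pieces, with the result
\begin{equation}
\Big|\,\|a_\downarrow[\phi]\|_T-\sqrt w\,\|\psi_<\|\,\Big|\le3\sqrt w\,\|\psi_0\|+C_\gamma\sqrt\varepsilon .
\end{equation}
Divide by $\sqrt w$, and let $T\to0$ and then $\gamma\to0$. The total mass of $A_\downarrow/w$ tends to $\|\theta(-K)\phi\|^2$. Part (i) already locates all of this mass, so $A_\downarrow/w$ converges weakly to the ground-state majority spectrum. The same splitting, with $\|a_\sigma[\psi_0]\|_T\le\|\psi_0\|$, shows that the total occupation of $\phi$ tends to $\|\theta(-K)\phi\|^2$ as well. Taking $\phi$ to be a single orbital gives the last statement of part (iii).

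We next establish Eq.~(\ref{eps}), starting from a counting argument of Correggi, Giuliani, and Seiringer \cite{cgs}. Let $Q_{ij}=1/4-\vec s_i\cdot\vec s_j$ for two spins $1/2$. Along a path of $r$ bonds from $i$ to $j$ one has $Q_{ij}\le2r\sum_{\rm path}Q$ \cite{cgs}. For $L$ spins with total spin $L/2-p$,
\begin{equation}
\sum_{i<j}Q_{ij}=p(L+1-p)/2 .
\label{pairs}
\end{equation}
Consider a nearest-neighbor Heisenberg ferromagnet in a box of side $\ell$, with at most one extra spin attached to each site. Join all pairs of spins by paths which follow the axes in a fixed order. Each bond is used $O(\ell^{d+1})$ times, so Eq.~(\ref{pairs}) bounds the energy below by $cp/\ell^2$. At most $(L+1)\binom Lp$ states have a given $p$, and the partition function is at most $(L+1)(1+e^{-c/T\ell^2})^L$. Divide the lattice $\Lambda$ into boxes with $\ell^2\simeq c/[dT\ln(1/T)]$ and drop the bonds between them. This gives
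\begin{equation}
\ln Z_{\rm spin}\le\kappa|\Lambda|,\qquad \kappa=CT^{d/2}[\ln(1/T)]^{1+d/2}.
\label{count}
\end{equation}

In family (A), let $\pi_x$ project on site $x$ being empty or doubly occupied, and put $W=\sum_{\langle xy\rangle}(b^\dagger_{xy}b_{xy}+\pi_x+\pi_y)$. The hopping on a bond annihilates singly occupied triplets. It is therefore bounded by $C|t_0|$ times the corresponding term of $W$, and $H-E_0\ge cW$, where $E_0$ is the energy of the polarized state. Convexity of the logarithm of the partition function gives
\begin{equation}
c\langle W\rangle\le\langle H-E_0\rangle\le2T\ln{\rm Tr}\,e^{-(H-E_0)/2T}\le2T\ln{\rm Tr}\,e^{-cW/2T}.
\label{convex}
\end{equation}
Regard the empty and doubly occupied states of a site as the two states of a fictitious spin. Then $2W\ge\sum_{\langle xy\rangle}Q_{xy}+\sum_x\pi_x$, and Eq.~(\ref{count}) gives $\langle W\rangle\le CT\kappa|\Lambda|$. The path inequality and $b^\dagger_{ij}b_{ij}\le Q_{ij}+\pi_i+\pi_j$ for $i\ne j$ yield the first condition in Eq.~(\ref{hyp}); for $i=j$ use $b^\dagger_{ii}b_{ii}\le2\pi_i$. For $i\ne j$, both $\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ and its adjoint annihilate singly occupied triplets. Its average is thus $O(|x_i-x_j|^2\varepsilon)$, while $\langle n_i\rangle=1+O(\varepsilon)$. This gives the second condition.

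In family (B), cut the hopping across one plane, which does not affect bulk quantities. Label the electron spins on each chain by their order. At fixed electron numbers the Hilbert space then factorizes into positions and spins, and the hopping acts on the positions alone as a spinless operator $\tilde K$ \cite{os}. The exchange term $\hat V$ is diagonal in the positions, and for each configuration it is a Heisenberg model of the kind just counted. Let $Y$ be any Hermitian operator on the positions which conserves the electron number of each chain. The Golden-Thompson inequality and Eq.~(\ref{count}) give
\begin{equation}
{\rm Tr}\,e^{-(H-\hat V/2-Y)/T}\le\tilde Z(\tilde K-Y)\,e^{\kappa|\Lambda|},
\end{equation}
where $\tilde Z$ is the spinless partition function. The fully polarized states alone give ${\rm Tr}\,e^{-H/T}\ge\tilde Z(\tilde K)$. By convexity,
\begin{equation}
\langle\hat V/2+Y\rangle\le T\kappa|\Lambda|+T\ln[\tilde Z(\tilde K-Y)/\tilde Z(\tilde K)].
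\label{gt}
\end{equation}
Setting $Y=0$ and using the path inequality proves the first condition in Eq.~(\ref{hyp}).

For the second it suffices to take $\psi$ on a single chain, since the electron number of each chain is conserved. Suppose that its energies lie below $-\gamma$. Let $Y=\lambda\sum_k|\hat\psi(k)|^2(1-\tilde n_k)$, summed over chains, with $\lambda>0$ and $\lambda|\hat\psi|^2\le\gamma/2$. The logarithm in Eq.~(\ref{gt}) is then at most $|\Lambda|e^{-\gamma/2T}$, so the spinless occupation of $\psi$ is $1-O(\varepsilon)$. A spinless hop between sites $x$ and $y$ differs from $\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$ only by a cyclic permutation of the spins on that segment. The difference and its adjoint vanish when those spins have maximal total spin. By Eq.~(\ref{pairs}) and the first condition, the remaining states have probability $O(|x-y|^4\varepsilon)$. Hence $\langle N_\psi\rangle=1-O(\varepsilon)$, and the second result is proved.

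The lower bound on $w$ comes from Roepstorff's form of the Bogoliubov inequality \cite{roep},
\begin{equation}
\frac{\langle[X^\dagger,[H,X]]\rangle}{T}\ge\langle[X,X^\dagger]\rangle\,
\ln\frac{\langle XX^\dagger\rangle}{\langle X^\dagger X\rangle}.
\end{equation}
Take for $X$ the normalized Fourier component $s^+_{\vec q}$ of the spin density. Let $S(\vec q)=\langle X^\dagger X\rangle$, let $g(\vec q)$ be the averaged double commutator, and let $M=\langle N_\uparrow-N_\downarrow\rangle/|\Lambda|$. Then
\begin{equation}
S(\vec q)\ge\frac{M}{e^{g(\vec q)/MT}-1}.
\label{bose}
\end{equation}
Spin-rotation invariance gives $g(\vec q)+g(-\vec q)\le2hM+Cq^2$, and $g\ge0$. The average of $S$ over the zone is at most a constant times the minority density. If $h\le T$, the region $q\le\sqrt T$ shows that this density is at least $cT^{d/2}$ unless $M$ is small, in which case the density is of order one. Equation~(\ref{one}) transfers the bound to $w$ when $\varepsilon=o(T^{d/2})$.

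It remains to derive the line shape. We use two known theorems on the spin-$1/2$ nearest-neighbor ferromagnet in three dimensions. First, the zero-field free energy per site, measured from the ground state, is asymptotic to $-\zeta(5/2)T(T/4\pi D)^{3/2}$ \cite{cgs}. As in Eq.~(\ref{convex}), this gives $\|Q_{xy}\|_T\le CT^{5/4}$ at any fixed separation. Second, Bloch's law holds \cite{bloch}: with the volume limit taken before $h\to0^+$,
\begin{equation}
w=\zeta(3/2)(T/4\pi D)^{3/2}[1+o(1)].
\label{blochlaw}
\end{equation}

In this model $M=m$, and direct evaluation gives
\begin{equation}
g(\vec q)=hm+2J\sum_{i=1}^3(1-\cos q_i)\langle s^z_0s^z_{e_i}+\vec s_0\cdot\vec s_{e_i}\rangle\le hm+J\sum_{i=1}^3(1-\cos q_i).
\end{equation}
The zone average of $S$ is exactly $w$. By Eq.~(\ref{blochlaw}), the right side of Eq.~(\ref{bose}) already supplies all but $o(w)$ of it. In the variable $\vec p=\vec q\sqrt{D/T}$, the distribution $S/w$ therefore converges in total variation to $P(\vec p)=[\pi^{3/2}\zeta(3/2)(e^{p^2}-1)]^{-1}$. Uniformly in $r$,
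\begin{equation}
\frac{\langle s_0^-s_r^+\rangle}{w}=\int d^3p\,P(\vec p)\,e^{i\vec p\cdot r\sqrt{T/D}}+o(1).
\label{corr}
\end{equation}
Write $n_x=n_{x\downarrow}$ from now on. For $r\ne0$ one has $(s_r^--s_0^-)(s_r^+-s_0^+)=2Q_{0r}+2n_0n_r$, and so
\begin{equation}
2\langle n_0n_r\rangle\le\|s_r^+-s_0^+\|_T^2\le w\,[CTr^2+o(1)].
\label{slow}
\end{equation}

We must now follow the hole for times of order $T^{-1/2}$. To do so we replace $s^+_x$ by an operator which varies slowly and is small in norm. Fix small numbers $a,\eta>0$ and set $\ell=aT^{-1/2}$. Let $f\ge0$ be smooth, with compact support and unit integral. For $u\in\mathbb R^3$ put $f_u(x)=\ell^{-3}f((x-u)/\ell)$ and
\begin{equation}
\Sigma_u=\sum_xf_u(x)s_x^+,\qquad \nu_u=\sum_xf_u(x)n_x,\qquad B_u=\chi(\nu_u/\eta)\,\Sigma_u .
\end{equation}
The smooth cutoff $0\le\chi\le1$ equals one on $[0,1]$ and zero on $[2,\infty)$. In what follows $C$ is independent of $a$ and $\eta$, whereas the symbols $O$ and $o$ may depend on them. With $r$ the site nearest to $u$, and $x-y$ fixed, we claim that
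\begin{align}
&\|B_u\|\le C\sqrt\eta,\qquad \|\partial_u^2B_u\|_T=O(\ell^{-2}\sqrt w),\label{b1}\\
&\|B_u-s_r^+\|_T^2\le w\,[Ca^2/\eta+o(1)],\label{b2}\\
&\|Q_{xy}B_u\|_T\le C\sqrt\eta\,T^{5/4}+O(T^2),\qquad \|[H_0,B_u]\|_T=O(T^{7/4}).\label{b3}
\end{align}

The Schwarz inequality gives $\Sigma_u^\dagger\Sigma_u\le2\nu_u$. Since $\Sigma_u$ changes $\nu_u$ by only $O(\ell^{-3})$, $B_u$ vanishes on states with $\nu_u>3\eta$. This bounds $\|B_u\|$. Each derivative of $f_u$ costs a factor $\ell^{-1}$, and $\|s_x^+\|_T=\sqrt w$, which completes Eq.~(\ref{b1}). Equation~(\ref{slow}) bounds $\|\Sigma_u-s_r^+\|_T^2$ by $w[Ca^2+o(1)]$. Because $(1-\chi)^2\le\nu_u/\eta$, we also have
\begin{equation}
\|(1-\chi)\Sigma_u\|_T^2\le\frac2\eta\sum_{x\ne y}f_u(x)f_u(y)\langle n_xn_y\rangle .
\end{equation}
A second use of Eq.~(\ref{slow}) gives Eq.~(\ref{b2}).

For Eq.~(\ref{b3}), let $e$ denote a pair of sites at fixed separation and $\mathcal P_e=1-2Q_e$ the exchange of their spins. Then $Y_e=[Q_e,B_u]=-\mathcal P_e(B_u-\mathcal P_eB_u\mathcal P_e)/2$. Conjugation by $\mathcal P_e$ merely interchanges two values of $f_u$, which differ by $O(\ell^{-4})$. Taking first and second differences of $B_u$ with respect to these values gives
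\begin{equation}
\|Y_e\|=O(\ell^{-4}),\qquad \|Y_e\|_T=O(\ell^{-4}\sqrt w),\qquad \|[Q_{e'},Y_e]\|=O(\ell^{-8}),
\label{ye}
\end{equation}
the last for disjoint $e$ and $e'$. The first half of Eq.~(\ref{b3}) follows from $Q_eB_u=B_uQ_e+Y_e$.

For the second half, $[H_0,B_u]=J\sum_e(Q_eY_e+Y_eQ_e)$, where the sum contains $O(\ell^3)$ bonds. The terms $Y_eQ_e$ contribute $O(\ell^{-1}T^{5/4})$ to the norm. In $\|\sum_eQ_eY_e\|_T^2$, two disjoint bonds contribute
\begin{equation}
|\langle(Q_{e'}Y_e)^\dagger Q_eY_{e'}\rangle|=O\big((\ell^{-4}T^{5/4}+\ell^{-8})^2\big).
\end{equation}
There are $O(\ell^6)$ such pairs. The $O(\ell^3)$ overlapping pairs contribute $O(\ell^{-8}w)$ each. The total is $O(T^{7/2})$, as claimed.

On the half-filled states $c_{x\downarrow}=c_{x\uparrow}s_x^+$. We therefore approximate $c_{\vec k\downarrow}$ by $X(0)$, where
\begin{equation}
X(u)=|\Lambda|^{-1/2}\sum_xe^{-i\vec k\cdot x}c_{x\uparrow}B_{x+u}.
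\end{equation}
States with the hole on different sites are orthogonal. The norm $\|\cdot\|_T$ of any sum of this form is thus at most the largest norm of its spin-operator coefficients. The remainder in Eq.~(\ref{eom}) is here
\begin{equation}
R_{x\uparrow}=-2\sum_{y\ne x}K_{xy}c_{y\uparrow}Q_{xy}+J\sum_{|y-x|=1}c_{x\uparrow}Q_{xy}.
\end{equation}
Commute $X(u)$ with $H_0$, and in the hopping term expand $B_{x+u}$ to first order about $B_{y+u}$. Equations~(\ref{b1}) and (\ref{b3}) give
\begin{equation}
[X(u),H_0]=E(\vec k)X(u)+i\vec v\cdot\partial_uX(u)+Z(u),
\qquad
\|Z\|_T\le[C\sqrt\eta+o(1)]\,T^{5/4}.
\end{equation}
Integrate along the characteristic $u=\vec v(t-t')$, $0\le t'\le t$. It follows that $e^{iE(\vec k)t}$ times the evolved operator $X(0)$ differs from the unevolved operator $X(\vec vt)$ by at most $|t|\sup_u\|Z\|_T$. For $t=\tau\sqrt{D/T}$ this is at most $|\tau|[C\sqrt\eta+o(1)]\sqrt w$.

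Finally, $\langle c^\dagger_{\vec k\downarrow}X(u)\rangle=\langle s_0^-B_u\rangle$, because the hole must be refilled on the site where it was made. Using Eq.~(\ref{b2}) at both ends, and then Eq.~(\ref{corr}), we obtain
\begin{equation}
\left|\frac{e^{iE(\vec k)t}\langle c^\dagger_{\vec k\downarrow}c_{\vec k\downarrow}(t)\rangle}{w}-\int d^3p\,P(\vec p)\,e^{i\tau\vec p\cdot\vec v}\right|
\le C\left(\frac a{\sqrt\eta}+|\tau|\sqrt\eta\right)+o(1),
\end{equation}
uniformly in $\vec k$. Let $T\to0$, then $a\to0$, and then $\eta\to0$. The left side tends to zero for every $\tau$. By L\'evy's continuity theorem, the scaled spectral function converges to the projection of $P$ on $\vec v$. The transverse integral is $\int d^2p_\perp(e^{x^2+p_\perp^2}-1)^{-1}=-\pi\ln(1-e^{-x^2})$, which gives Eq.~(\ref{shape}).

These results separate two features of a shadow band which an experiment can test independently. Its weight is set by the magnetization, even when fluctuations have removed most of the moment. Its width is set by the band velocity and grows as $T^{1/2}$. In the narrow-band model the majority peak is much narrower, with a root-mean-square width of at most $\|R_{\vec k\uparrow}\|_T/\sqrt{1-w}=O(T^{5/4})$. For illustration, $D=0.3$~eV\,\AA$^2$ and $v=1$~eV\,\AA\ give $\Gamma\simeq0.3$~eV at room temperature. The crossover temperature $D(\Delta/v)^2$ found perturbatively in Ref.~\cite{ikl} is the one at which $\Gamma$ reaches the exchange splitting $\Delta$. The proofs do not cover unsaturated ferromagnets such as iron, to which the argument of Ref.~\cite{mjk} was also addressed. Nor do they cover a bias window of width $T$ at the Fermi level, where magnon-assisted tunneling matters \cite{zhang,mf} and perturbation theory gives a term proportional to $T\,dm/dT$ \cite{brat}. Spin-resolved photoemission below the Fermi level of a half metal or a magnetic film would provide the most direct comparison.

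\end{document}
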